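# Kerler's Relations Suffice for 3-dimensional Cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract:** Kerler constructed a surjective functor from a category $\mathcal{A}lg$, freely generated by a Hopf algebra object, onto the category $\mathcal{C}ob$ of 2-framed 3-dimensional cobordisms. The known presentations of $\mathcal{C}ob$ add relations to his list. We show that none need be added: his functor is already an isomorphism. We then shorten the list. The category $\mathcal{C}ob$ is freely generated by a bialgebra with an element satisfying the axioms of a non-degenerate quadratic form, together with a square root of one scalar. We also remove one relation from the Bobtcheva–Piergallini presentation of 4-dimensional 2-handlebodies.

**Contents**

1. Introduction
2. The categories $\mathcal{C}ob$ and $\mathcal{A}lg$
3. Convolution and the lantern relation
4. The additional relations
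5. The category $\mathcal{M}et$
6. From $\mathcal{M}et$ through $\mathcal{A}lg$ to $\mathcal{C}ob$

## 1. Introduction

Crane and Yetter [CY], and independently Kerler, found that the torus with one hole is a braided Hopf algebra in the category $\mathcal{C}ob$ of cobordisms between connected surfaces with one boundary circle. In [Ke] Kerler collected the axioms of this Hopf algebra into a category $\mathcal{A}lg$ and proved that the resulting functor $\mathfrak G:\mathcal{A}lg\to\mathcal{C}ob$ is surjective. He expected that injectivity would require more relations, already for the mapping class groups of higher genus, and he asked for them in [Oh, Problem 8.16].

A complete presentation was obtained by Bobtcheva and Piergallini [BP]. It contains two new relations, called (r8) and (r9). Habiro announced a different presentation, see [As]. Beliakova, Bobtcheva, De Renzi and Piergallini [BBDP] proved that the two are equivalent. They also showed that it is enough to add to Kerler's axioms the braided cocommutativity of the adjoint action. This is the sharpest earlier result known to us, and the cocommutativity axiom is still imposed in the recent account [DR, Definition 3.8].

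Our first result is that all three of these relations follow from the original axioms.

**Theorem 1.** *Kerler's functor*
$$\mathfrak G:\ \mathcal{A}lg\longrightarrow\mathcal{C}ob$$
*is an isomorphism of braided tensor categories.*

The reason is that the pairing axiom of $\mathcal{A}lg$ is a lantern relation for the ribbon element. It therefore implies the relations of the pure braid group on three strands. Non-degeneracy converts one of these into (r8). Evaluating (r8) on a product then gives both (r9) and braided cocommutativity.

This suggests making the lantern relation the basic axiom. Let $A$ be a bialgebra in a braided tensor category and let $v:\mathbf 1\to A$. Put $D=\Delta\circ v$ and $D_{123}=(\Delta\otimes id)\circ D$. Let $D_{ij}:\mathbf 1\to A^{\otimes3}$ be $D$ in positions $i,j$, with the unit in the remaining position. Products are taken in the braided tensor product algebra.

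**Definition 1.** The pair $(A,v)$ is a *metric bialgebra* if

- **(M1)** $v$ is invertible;
- **(M2)** $D_{123}\,(v\otimes v\otimes v)=D_{23}\,D_{13}\,D_{12}$;
- **(M3)** $m\circ D=v^4$;
- **(M4)** there is $p:A\otimes A\to\mathbf 1$ with $(id\otimes p)\circ(D\otimes id)=id=(p\otimes id)\circ(id\otimes D)$.

Its *Gauss scalar* is $\gamma=p\circ(\eta\otimes v^{-1})$, where $\eta$ is the unit.

For the complex functions on a finite abelian group, (M2) and (M3) read
$$v(x+y+z)\,v(x)\,v(y)\,v(z)=v(y+z)\,v(x+z)\,v(x+y),\qquad v(2x)=v(x)^4 .$$
In this case the four axioms describe a non-degenerate quadratic form, that is, a metric group.

Let $\mathcal{M}et$ be the braided tensor category freely generated by a metric bialgebra. Its generators are $m,\eta,\Delta,\epsilon,v,v^{-1},p$. Let $\mathcal{M}et[\zeta]$ have one more generator $\zeta:\mathbf 1\to\mathbf 1$, subject to $\zeta^2\gamma=1$.

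**Theorem 2.**

1. *There is an isomorphism of braided tensor categories $\mathcal{M}et[\zeta]\cong\mathcal{C}ob$.*
2. *The category $\mathcal{C}ob_0$ of unframed cobordisms is isomorphic to $\mathcal{M}et/(\gamma=1)$.*
3. *The functor $\mathcal{M}et\to\mathcal{C}ob$ is faithful. Every morphism of $\mathcal{C}ob$ is uniquely of the form $\zeta^e f$, with $e\in\{0,1\}$ and $f$ in $\mathcal{M}et$.*
4. *None of (M1)–(M4) follows from the other three.*

Thus the antipode, the integrals and the centrality of $v$ need not be postulated either.

Bobtcheva and Piergallini also present the category of 4-dimensional 2-handlebodies, where non-degeneracy fails. Bobtcheva showed that there (r8) and (r9) cannot both be omitted [Bo, Proposition 2.5]. We determine which of the two is needed.

**Theorem 3.** *In the Bobtcheva–Piergallini presentation of 4-dimensional 2-handlebodies up to 2-deformation, (r9) follows from the remaining relations, and (r8) does not.*

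Our arguments are algebraic. The topological input is the theorem of [BP], which we state in Section 2.3 and do not reprove. Convolution products are used as in [Ke, §4.3]. The idea of taking a pairing as a generator and recovering the integrals from it is Habiro's, see [As, BBDP]. For $v=\eta$ the implication from (r8) to (r9) is Schauenburg's theorem that the braiding on a cocommutative Hopf algebra is symmetric [Sch].

## 2. The categories $\mathcal{C}ob$ and $\mathcal{A}lg$

All tensor categories and tensor functors are strict. The braiding is $c_{X,Y}$, and $c=c_{A,A}$. Antipodes are denoted by $\Gamma$.

**2.1 Cobordisms:** The objects of $\mathcal{C}ob_0$ are standard surfaces $\Sigma_g$, $g\ge0$, with one boundary circle. Its morphisms are homeomorphism classes of connected oriented relative cobordisms. The category $\mathcal{C}ob$ is its extension by $\mathbb Z$, in which cobordisms carry 2-framings. Both are braided tensor categories with $\Sigma_g=\Sigma_1^{\otimes g}$, see [Ke, §2].

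**2.2 Kerler's axioms:** The category $\mathcal{A}lg$ of [Ke, §4] has objects $A^{\otimes n}$. As a braided tensor category it is generated by $m,\eta,\Delta,\epsilon,\Gamma^{\pm1}$, by $v^{\pm1}:\mathbf 1\to A$, and by $\mu:A\to\mathbf 1$. Put
$$V=m\circ(v\otimes id),\qquad \omega=(V^{-1}\otimes V^{-1})\circ\Delta\circ v .$$
We use the following properties. Each is an axiom of $\mathcal{A}lg$ or is derived in [Ke, §§4.2–4.5].

- **(K1)** $A$ is a Hopf algebra with invertible antipode. The element $v$ is central and invertible, and $\Gamma\circ v=v$.
- **(K2)** $(id\otimes\Delta)\circ\omega=(m\otimes id\otimes id)\circ(id\otimes\omega\otimes id)\circ\omega$.
- **(K3)** $(\mu\otimes id)\circ\Delta=\eta\circ\mu=(id\otimes\mu)\circ\Delta$, and $(\mu\circ v)(\mu\circ v^{-1})=1$.
- **(K4)** For $f,g:A\to A$, the equation $(f\otimes id)\circ\omega=(g\otimes id)\circ\omega$ implies $f=g$.
- **(K5)** The morphism $\mathsf S=(id\otimes(\mu\circ m))\circ(\omega\otimes id)$ satisfies $\mathsf S\circ\mathsf S=\Gamma^{-1}$.

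The functor $\mathfrak G$, with $\mathfrak G(A)=\Sigma_1$, is constructed in [Ke, §5].

**2.3 The presentation of Bobtcheva and Piergallini:** We follow the list in [Bo, Definition 2.1]. Let $\mathcal H$ be the braided tensor category freely generated by a Hopf algebra $A$ with invertible antipode, an automorphism $\tau$ of the object $A$, and morphisms $\mu:A\to\mathbf 1$, $\lambda:\mathbf 1\to A$ and $\sigma:\mathbf 1\to A\otimes A$, subject to the relations below. We abbreviate
$$\Omega=(m\otimes m)\circ(id\otimes\sigma\otimes id),\quad \rho_l=(id\otimes m)\circ(\sigma\otimes id),\quad \rho_r=(m\otimes id)\circ(id\otimes\sigma).$$

- **(i)** $(id\otimes\mu)\circ\Delta=\eta\circ\mu$, $\ m\circ(\lambda\otimes id)=\lambda\circ\epsilon$, $\ \mu\circ\lambda=1$, $\ \Gamma\circ\lambda=\lambda$, $\ \mu\circ\Gamma=\mu$.
- **(r3)** $\Gamma\circ\tau=\tau\circ\Gamma$.
- **(r4)** $\epsilon\circ\tau=\epsilon$.
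- **(r5)** $m\circ(\tau\otimes id)=\tau\circ m$.
- **(r6)** $\sigma=(\tau^{-1}\otimes(\tau^{-1}\circ\Gamma))\circ\Delta\circ\tau\circ\eta$.
- **(r7)** $(\Delta\otimes id)\circ\sigma=(id\otimes id\otimes m)\circ(id\otimes\sigma\otimes id)\circ\sigma$.
- **(r8)** $\Delta\circ\tau^{-1}=(\tau^{-1}\otimes\tau^{-1})\circ\Omega\circ c^{-1}\circ\Delta$.
- **(r9)** $(m\otimes m)\circ(\Gamma\otimes(\Omega\circ c^{-1}\circ\Omega)\otimes\Gamma)\circ(\rho_l\otimes\rho_r)=c$.

In dimension three there are two more relations:

- **(d)** $(\mu\otimes id)\circ\sigma=\lambda$.
- **(n)** $\mu\circ\tau\circ\eta=1$.

Let $\overline{\mathcal H}$ be the quotient of $\mathcal H$ by (d).

**Theorem 4** ([BP, Theorems 4.7.5 and 5.5.4]).

1. *$\mathcal H$ is equivalent to the category of connected 4-dimensional 2-handlebodies up to 2-deformation.*
2. *The Hopf algebra $\Sigma_1$ defines an isomorphism $\Phi:\overline{\mathcal H}\to\mathcal{C}ob$. It sends $m,\eta,\Delta,\epsilon,\Gamma,\mu$ to the same cobordisms as $\mathfrak G$. It sends $\tau,\sigma,\lambda$ to the images under $\mathfrak G$ of $V^{-1}$, $\omega$, $(\mu\otimes id)\circ\omega$.*
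3. *$\Phi$ induces an isomorphism from the quotient of $\overline{\mathcal H}$ by (n) onto $\mathcal{C}ob_0$.*

Parts 2 and 3 are stated in [BP] as equivalences, and these are bijective on objects. See [Bo, §1] for the comparison with Kerler's functor, [BD] for an account of all three parts, and [BBDP] for a second proof of parts 1 and 3.

The relation added to Kerler's list in [BBDP] concerns the adjoint action
$$\mathrm{ad}=m\circ(m\otimes\Gamma)\circ(id\otimes c)\circ(\Delta\otimes id).$$
It reads

- **(bc)** $(id\otimes\mathrm{ad})\circ(\Delta\otimes id)=c\circ(\mathrm{ad}\otimes id)\circ(id\otimes c)\circ(\Delta\otimes id)$.

## 3. Convolution and the lantern relation

In this section $A$ is a bialgebra in an arbitrary braided tensor category. For the standard facts in 3.1 see [Ma].

**3.1 Products:** Tensor products of algebras and of coalgebras carry the usual braided structures. For example, $m_{E\otimes F}=(m_E\otimes m_F)\circ(id\otimes c_{F,E}\otimes id)$.

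For an algebra $E$ and morphisms $f:X\to E$, $g:Y\to E$ put
$$f\bullet g=m_E\circ(f\otimes g):\ X\otimes Y\to E .$$
This operation is associative. If $X=Y$ is a coalgebra, the *convolution* $fg=(f\bullet g)\circ\Delta_X$ makes $Hom(X,E)$ a monoid. Convolution is preserved by composition with algebra maps on the left and with coalgebra maps on the right.

We always write $\circ$ for composition, so that juxtaposition means convolution or multiplication by a scalar. The exponent $-1$ refers to composition for $c,\Gamma,V,\tau,\mathsf S$, and to convolution otherwise.

For two coalgebras $X,Y$ the definitions give, in $Hom(X\otimes Y,E)$,
$$(f\otimes\epsilon)(\epsilon\otimes g)=f\bullet g,\qquad(\epsilon\otimes g)(f\otimes\epsilon)=(g\bullet f)\circ c_{X,Y}. \tag{1}$$

An *element* of $E$ is a morphism $a:\mathbf 1\to E$. We identify it with $a\circ\epsilon$ in each convolution monoid. With $L_a=a\bullet id$ and $R_a=id\bullet a$ we have $af=L_a\circ f$ and $fa=R_a\circ f$. The element $a$ is *central* if $L_a=R_a$. By naturality of the braiding, $L_{a\otimes b}=L_a\otimes L_b$ and $R_{a\otimes b}=R_a\otimes R_b$. So a tensor product of central elements is central.

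Any antipode, invertible or not, preserves $\eta$ and $\epsilon$ and satisfies
$$\Gamma\circ m=m\circ c\circ(\Gamma\otimes\Gamma),\qquad\Delta\circ\Gamma=c\circ(\Gamma\otimes\Gamma)\circ\Delta. \tag{2}$$
An algebra map $f:A\to E$ then has the convolution inverse $f\circ\Gamma$.

Finally, $A^{cop}$ denotes $A$ with the coproduct $c^{-1}\circ\Delta$. It is a bialgebra for the reversed braiding $c_{Y,X}^{-1}$.

**3.2 Copairings:** An element $x$ of $A\otimes A$ is *non-degenerate* if it has a *side-inverse*, that is, a morphism $p$ satisfying the equations of (M4) with $x$ in place of $D$. The side-inverse is unique. For non-degenerate $x$ the maps
$$f\mapsto(f\otimes id)\circ x,\qquad f\mapsto(id\otimes f)\circ x$$
are bijections from $Hom(A,E)$ onto $Hom(\mathbf 1,E\otimes A)$ and $Hom(\mathbf 1,A\otimes E)$. Non-degeneracy is preserved when an automorphism of the object $A$ is applied to either leg.

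For arbitrary elements $x,y$ of $A\otimes A$ we have
$$\begin{aligned}x_{12}y_{13}&=(m\otimes id\otimes id)\circ(id\otimes c\otimes id)\circ(x\otimes y),\\ x_{13}y_{23}&=(id\otimes id\otimes m)\circ(id\otimes c\otimes id)\circ(x\otimes y).\end{aligned}$$
The products with the indices in the other order contain one more crossing:
$$x_{13}y_{12}=(id\otimes c)\circ(x_{12}y_{13}),\qquad x_{23}y_{13}=(c\otimes id)\circ(x_{13}y_{23}). \tag{3}$$
In each of these a strand crosses both legs of one element. Naturality removes the two crossings and gives
$$\begin{aligned}x_{13}y_{12}&=(m\otimes id\otimes id)\circ(id\otimes y\otimes id)\circ x,\\ y_{23}x_{13}&=(id\otimes id\otimes m)\circ(id\otimes y\otimes id)\circ x.\end{aligned} \tag{4}$$
For $f,g:A\to E$ naturality also gives
$$\begin{aligned}\big((f\otimes id)\circ x\big)\big((g\otimes id)\circ y\big)&=((f\bullet g)\otimes id)\circ(x_{13}y_{23}),\\ \big((id\otimes f)\circ x\big)\big((id\otimes g)\circ y\big)&=(id\otimes(f\bullet g))\circ(x_{12}y_{13}).\end{aligned} \tag{5}$$

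**3.3 The lantern relation:** Let $v$ be a central invertible element of $A$, and let $V,\omega$ be as in 2.2. Then $D=(v\otimes v)\,\omega=\omega\,(v\otimes v)$, and $\omega$ is invertible.

**Lemma 1.** *Each of the equations*
$$(\Delta\otimes id)\circ\omega=\omega_{23}\omega_{13},\qquad(id\otimes\Delta)\circ\omega=\omega_{13}\omega_{12} \tag{6}$$
*is equivalent to (M2). If they hold, then $\epsilon\circ v=1$, $\ (\epsilon\otimes id)\circ\omega=\eta=(id\otimes\epsilon)\circ\omega$, and*
$$\omega_{12}\omega_{23}\omega_{13}=\omega_{23}\omega_{13}\omega_{12}=\omega_{13}\omega_{12}\omega_{23}. \tag{7}$$

*Proof:* The element $t=v\otimes v\otimes v$ is central. Put $N=t^{-1}D_{123}$. The algebra maps $\Delta\otimes id$ and $id\otimes\Delta$ both send $D$ to $D_{123}$. They send $v\otimes v$ to $t\,\omega_{12}$ and $t\,\omega_{23}$ respectively. Applying them to the two factorizations of $D$, we obtain
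$$\begin{aligned}N&=\omega_{12}\,\big((\Delta\otimes id)\circ\omega\big)=\big((\Delta\otimes id)\circ\omega\big)\,\omega_{12},\\ N&=\omega_{23}\,\big((id\otimes\Delta)\circ\omega\big)=\big((id\otimes\Delta)\circ\omega\big)\,\omega_{23}.\end{aligned}$$
Since $D_{23}D_{13}D_{12}=t^2\omega_{23}\omega_{13}\omega_{12}$, axiom (M2) says that $N=\omega_{23}\omega_{13}\omega_{12}$. Comparison with the displayed equations gives both equivalences, and also (7).

Applying $\epsilon^{\otimes3}$ to (M2) gives $(\epsilon\circ v)^4=(\epsilon\circ v)^3$. Hence $\epsilon\circ v=1$, and the counit identities follow from the definition of $\omega$. ∎

**Lemma 2.** *Assume (M2), and let $E$ be an algebra.*

1. *The maps $f\mapsto(f\otimes id)\circ\omega^{-1}$ and $f\mapsto(id\otimes f)\circ\omega^{-1}$ are monoid homomorphisms on $Hom(A,E)$.*
2. *The maps $f\mapsto(f\otimes id)\circ\omega$ and $f\mapsto(id\otimes f)\circ\omega$ are monoid homomorphisms on $Hom(A^{cop},E)$.*
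3. *If $A$ has an antipode, then $(\Gamma\otimes id)\circ\omega^{-1}=\omega=(id\otimes\Gamma)\circ\omega^{-1}$.*

*Proof:* Units are preserved by Lemma 1. Inverting (6) gives
$$(\Delta\otimes id)\circ\omega^{-1}=\omega_{13}^{-1}\omega_{23}^{-1},\qquad(id\otimes\Delta)\circ\omega^{-1}=\omega_{12}^{-1}\omega_{13}^{-1}.$$
Combining (6) with (3) gives
$$((c^{-1}\circ\Delta)\otimes id)\circ\omega=\omega_{13}\omega_{23},\qquad(id\otimes(c^{-1}\circ\Delta))\circ\omega=\omega_{12}\omega_{13}.$$
Parts 1 and 2 now follow from (5). Part 3 follows from part 1, because $\Gamma$ is the convolution inverse of $id$. ∎

## 4. The additional relations

In 4.1–4.3, $A$ is a Hopf algebra with invertible antipode, and $v$ is a central invertible element satisfying (M2). We read (r8) and (r9) with $\tau=V^{-1}$ and $\sigma=\omega$. No integrals are used.

**4.1 A reformulation of (r8):** Consider the algebra maps
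$$l=id\otimes\eta,\qquad r=\eta\otimes id$$
from $A$ to $A\otimes A$. They are convolution invertible, and
$$l\bullet r=id,\qquad r\bullet l=c,\qquad l\bullet\omega\bullet r=\Omega,\qquad lr=\Delta. \tag{8}$$

**Lemma 3.** *Relation (r8) is equivalent to each of the equations*
$$L_\omega\circ\Delta=\Omega\circ c^{-1}\circ\Delta, \tag{9}$$
$$\omega\,r^{-1}l^{-1}=l^{-1}\omega\,r^{-1}, \tag{10}$$
$$\omega^{-1}l\,\omega=r^{-1}l\,r. \tag{11}$$

*Proof:* The bialgebra axiom gives $\Delta\circ V=L_D\circ\Delta=(V\otimes V)\circ L_\omega\circ\Delta$. So (r8) is equivalent to (9).

Compose (9) on the right with the automorphism $\Gamma$. Since $\Delta$ is an algebra map, $\Delta\circ\Gamma=(lr)^{-1}$, and the left side becomes $\omega\,r^{-1}l^{-1}$. By (2) and (8) the right side becomes $\Omega\circ(\Gamma\otimes\Gamma)\circ\Delta=l^{-1}\omega\,r^{-1}$. This is (10).

Both (10) and (11) say that $l$ commutes with $\omega\,r^{-1}$. ∎

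**4.2 From non-degeneracy to (r8):**

**Proposition 5.** *If $\omega$ is non-degenerate, then (r8) holds.*

*Proof:* By Lemma 2(3), $\omega^{-1}$ is non-degenerate as well. By Lemma 2(1),
$$B:Hom(A,A\otimes A)\to Hom(\mathbf 1,A^{\otimes3}),\qquad B(f)=(f\otimes id)\circ\omega^{-1},$$
is therefore an injective monoid homomorphism. We have $B(l)=\omega_{13}^{-1}$ and $B(r)=\omega_{23}^{-1}$. The counit identity in Lemma 1 gives $B(\omega)=\omega_{12}$. Thus $B$ sends the two sides of (10) to
$$\omega_{12}\omega_{23}\omega_{13}\qquad\text{and}\qquad\omega_{13}\omega_{12}\omega_{23}.$$
These agree by (7). ∎

**4.3 From (r8) to (r9):** Here $\omega$ is allowed to be degenerate.

**Proposition 6.** *Relation (r8) implies (bc) and (r9).*

*Proof:* We work in the group of invertible elements of the convolution monoid $Hom(A\otimes A,A\otimes A)$, and write $a^b=b^{-1}ab$. Put
$$l_1=l\otimes\epsilon,\quad l_2=\epsilon\otimes l,\quad r_1=r\otimes\epsilon,\quad r_2=\epsilon\otimes r .$$

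*Step 1: a commutation relation.* By (1) and (8) we have $r_1l_2=c=l_2r_1$. Since $l$ and $r$ are algebra maps, (1) also gives $l\circ m=l_1l_2$ and $r\circ m=r_1r_2$.

Compose (11) with the three coalgebra maps $id\otimes\epsilon$, $\epsilon\otimes id$ and $m$. We obtain
$$l_1^{\,\omega}=l_1^{\,r_1},\qquad l_2^{\,\omega}=l_2^{\,r_2},\qquad(l_1l_2)^{\omega}=(l_1l_2)^{r_1r_2}.$$
As $l_2$ commutes with $r_1$, it follows that
$$l_1^{\,\omega}\,l_2^{\,\omega}=(l_1^{\,r_1})^{r_2}\,(l_2^{\,r_1})^{r_2}=(l_1^{\,\omega})^{r_2}\,l_2^{\,\omega}.$$
Cancelling the last factor, we find:
$$r_2\ \text{ commutes with }\ l_1^{\,\omega}=l_1^{\,r_1}. \tag{12}$$

*Step 2: relation (bc).* For an algebra $E$ and morphisms $f:A\to E$, $g:A\otimes A\to E$, the definition of convolution gives
$$(f\otimes\epsilon)\,g=(f\bullet g)\circ(\Delta\otimes id),\qquad g\,(f\otimes\epsilon)=(g\bullet f)\circ(id\otimes c)\circ(\Delta\otimes id).$$
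Hence $r\circ\mathrm{ad}=r_1r_2r_1^{-1}$. By (8), the two sides of (bc) are $l_1\,(r\circ\mathrm{ad})$ and $(r\circ\mathrm{ad})\,l_1$. They agree by (12), after conjugation by $r_1$.

*Step 3: the middle factor of (r9).* Let $k=\omega^{-1}\bullet l\bullet\omega$, so that $l_1^{\,\omega}=k\otimes\epsilon$. By (1), statement (12) means $k\bullet r=(r\bullet k)\circ c$. Since $\Omega=\omega\bullet k\bullet r$, we get
$$\Omega\circ c^{-1}=\omega\bullet r\bullet\omega^{-1}\bullet l\bullet\omega. \tag{13}$$

Consider the element $Q=(r\bullet\omega^{-1}\bullet l)\circ\omega$ of $A\otimes A$. By (13), $\Omega\circ c^{-1}\circ\omega=\omega\,Q\,\omega$.

On the other hand, compose (9) with $v$. We have $\Delta\circ v=(V\otimes V)\circ\omega$, and the automorphism $V\otimes V$ commutes with $L_\omega$, $\Omega$ and $c^{-1}$. The result is $\Omega\circ c^{-1}\circ\omega=\omega^2$. Therefore $Q=\eta\otimes\eta$.

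Now compose (13) on the right with $\Omega=(m\otimes m)\circ(id\otimes\omega\otimes id)$. Using $r\circ m=r\bullet r$ and $l\circ m=l\bullet l$, we obtain
$$\Omega\circ c^{-1}\circ\Omega=\omega\bullet r\bullet Q\bullet l\bullet\omega=\omega\bullet r\bullet l\bullet\omega. \tag{14}$$

*Step 4: relation (r9).* For any $F:X\to A\otimes A$ we have $(m\otimes m)\circ(id\otimes F\otimes id)=l\bullet F\bullet r$. By (14), the left side of (r9) is thus
$$\big((l\circ\Gamma)\bullet\omega\bullet r\bullet l\bullet\omega\bullet(r\circ\Gamma)\big)\circ(id\otimes m\otimes m\otimes id)\circ(\omega\otimes id\otimes id\otimes\omega).$$
Expanding $r\circ m$ and $l\circ m$ again, this becomes $P\bullet r\bullet l\bullet P'$, where
$$P=\Omega\circ(\Gamma\otimes id)\circ\omega,\qquad P'=\Omega\circ(id\otimes\Gamma)\circ\omega .$$
By (4), (6) and the antipode axiom,
$$\begin{aligned}P&=\big((m\circ(\Gamma\otimes id)\circ\Delta)\otimes id\big)\circ\omega=\eta\otimes\eta,\\ P'&=\big(id\otimes(m\circ(id\otimes\Gamma)\circ\Delta)\big)\circ\omega=\eta\otimes\eta.\end{aligned}$$
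So the left side of (r9) equals $r\bullet l=c$. ∎

**4.4 Dimension four:**

*Proof of Theorem 3:* Assume all relations of $\mathcal H$ except (r9), and put $v=\tau^{-1}\circ\eta$. Relation (r5) also holds for $\tau^{-1}$. Inserting $\eta$ in the first input gives $\tau^{-1}=L_v$ and $\tau=L_{\tau\circ\eta}$. Hence $v$ is invertible and $\tau=V^{-1}$.

By (r3) we have $\Gamma\circ v=v$. By (r3) and (2), $L_v\circ\Gamma=\Gamma\circ L_v=R_v\circ\Gamma$, so $v$ is central. Composing (r8) with $\eta$ gives $D=(V\otimes V)\circ\sigma$, so $\sigma=\omega$.

By (4), relation (r7) is the first equation in (6). Lemma 1 gives (M2), and Proposition 6 gives (r9).

For the second claim, let $A$ be the Hopf algebra of complex functions on a finite non-abelian group. Let $\mu$ be summation over the group and $\lambda$ the characteristic function of the identity. Take $\tau=id$ and $\sigma=\eta\otimes\eta$, as in the examples of [Bo]. Then (i) and (r3)–(r7) hold. Relation (r9) reads $c^{-1}=c$, which is true for vector spaces. Relation (r8) says that $A$ is cocommutative, which is false. ∎

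## 5. The category $\mathcal{M}et$

In 5.1–5.4, $(A,v)$ is a metric bialgebra. We recover the rest of the structure from Definition 1.

**5.1 Centrality:**

**Lemma 4.** *The element $v$ is central. The copairing $\omega$ is non-degenerate, and $m\circ\omega=v^2$.*

*Proof:* Applying $\epsilon^{\otimes3}$ to (M2) gives $\epsilon\circ v=1$, as before. Applying the algebra map $id\otimes\epsilon\otimes id$ then gives
$$D\,(\eta\otimes v)(v\otimes\eta)=(\eta\otimes v)\,D\,(v\otimes\eta).$$
Cancel $v\otimes\eta$. What remains is $(id\otimes R_v)\circ D=(id\otimes L_v)\circ D$, so $R_v=L_v$ by (M4). The other two claims follow from (M4) and (M3), since $\omega=(V^{-1}\otimes V^{-1})\circ D$. ∎

Lemmas 1 and 2 therefore apply.

**5.2 The antipode:**

**Lemma 5.** *$A$ has an invertible antipode $\Gamma$. It fixes $v$ and commutes with $V$. Moreover $(\Gamma\otimes id)\circ x=(id\otimes\Gamma)\circ x$ for $x=\omega$ and for $x=D$.*

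*Proof:* For $E=A$ the two homomorphisms of Lemma 2(2) are bijective, and they send $id$ to the invertible element $\omega$. Hence $id$ has an inverse $T$ in $Hom(A^{cop},A)$, and
$$(T\otimes id)\circ\omega=\omega^{-1}=(id\otimes T)\circ\omega. \tag{15}$$
So $T$ is an antipode of $A^{cop}$. Applying (2) for the reversed braiding gives
$$T\circ m=m\circ c^{-1}\circ(T\otimes T),\qquad\Delta\circ T=(T\otimes T)\circ c^{-1}\circ\Delta. \tag{16}$$

We first show that $w=T\circ v$ equals $v$. By (16), $w$ is invertible and $T\circ V^{-1}=L_{w^{-1}}\circ T$. Evaluate the antipode axiom $m\circ(T\otimes id)\circ c^{-1}\circ\Delta=\eta\circ\epsilon$ on $v^{-1}$. Since $\Delta\circ v^{-1}=(V^{-1}\otimes V^{-1})\circ\omega^{-1}$, we obtain
$$\eta=w^{-1}\,\big(m\circ(T\otimes id)\circ c^{-1}\circ\omega^{-1}\big)\,v^{-1}.$$
By (15), (16) and Lemma 4, the middle factor is
$$m\circ c^{-1}\circ(T\otimes T)\circ\omega=T\circ m\circ\omega=w^2 .$$
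Hence $w=v$, and $T$ commutes with $V$.

Next we show that $T$ is an automorphism. From (15), and from (16) evaluated on $v$, we get
$$(T\otimes id)\circ D=(id\otimes T)\circ D,\qquad D=(T\otimes T)\circ c^{-1}\circ D. \tag{17}$$
By (M4) there is $K:A\to A$ with $(K\otimes id)\circ D=(id\otimes T)\circ c^{-1}\circ D$. Then (17) gives $((T\circ K)\otimes id)\circ D=D$. It also gives
$$\begin{aligned}((K\circ T)\otimes id)\circ D&=(K\otimes T)\circ D=c^{-1}\circ((T\circ T)\otimes id)\circ D\\&=c^{-1}\circ(T\otimes T)\circ D=D.\end{aligned}$$
So $T\circ K=id=K\circ T$. Put $\Gamma=K$. By (16),
$$T\circ m\circ(\Gamma\otimes id)\circ\Delta=m\circ(T\otimes id)\circ c^{-1}\circ\Delta=\eta\circ\epsilon,$$
and the same computation applies to $id\otimes\Gamma$. Since $\Gamma\circ\eta=\eta$, this shows that $\Gamma$ is an antipode of $A$.

The last assertion follows by applying $\Gamma\otimes\Gamma$ to (15) and to the first equation in (17). ∎

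**5.3 The integrals:** Put $\mu_0=p\circ(\eta\otimes id)$ and $\lambda_0=(\mu_0\otimes id)\circ\omega$. Then $\mu_0$ is the unique morphism with $(\mu_0\otimes id)\circ D=\eta$, and $\gamma=\mu_0\circ v^{-1}$.

**Lemma 6.**

1. *We have $\mu_0\circ v=1$, $\ \mu_0\circ\Gamma=\mu_0$, and $(\mu_0\otimes id)\circ\Delta=\eta\circ\mu_0=(id\otimes\mu_0)\circ\Delta$.*
2. *If $\phi:A\to\mathbf 1$ satisfies $(\phi\otimes id)\circ\Delta=\eta\circ\phi$, then $\phi=(\phi\circ v)\,\mu_0$.*
3. *The scalar $\gamma$ is invertible.*
4. *We have $\Gamma\circ\lambda_0=\lambda_0$, $\ m\circ(\lambda_0\otimes id)=\lambda_0\circ\epsilon$, and $\mu_0\circ\lambda_0=\gamma$.*

*Proof:* Let $a$ be any element for which $\Delta\circ a$ is non-degenerate. Define $\mu_a$ by $(\mu_a\otimes id)\circ\Delta\circ a=\eta$. Applying $\epsilon$ gives $\mu_a\circ a=1$. By coassociativity,
$$\big(((\mu_a\otimes id)\circ\Delta)\otimes id\big)\circ\Delta\circ a=\Delta\circ\eta=((\eta\circ\mu_a)\otimes id)\circ\Delta\circ a .$$
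Non-degeneracy gives
$$(\mu_a\otimes id)\circ\Delta=\eta\circ\mu_a. \tag{18}$$

For part 1 take $a=v$, so that $\mu_a=\mu_0$. By Lemma 5,
$$((\mu_0\circ\Gamma)\otimes id)\circ D=(\mu_0\otimes\Gamma)\circ D=\eta,$$
whence $\mu_0\circ\Gamma=\mu_0$. By (2) and (18),
$$(id\otimes\mu_0)\circ\Delta\circ\Gamma=(\mu_0\otimes\Gamma)\circ\Delta=\eta\circ\mu_0\circ\Gamma .$$
Cancelling $\Gamma$ completes part 1.

Part 2 follows from $(\phi\otimes id)\circ D=(\phi\circ v)\,\eta$ and (M4).

For part 3, note that $\Delta\circ v^{-1}$ is non-degenerate by (15). By (18), part 2 applies to $\phi=\mu_{v^{-1}}$. Evaluating on $v^{-1}$ gives $1=(\phi\circ v)\,\gamma$.

In part 4, the first identity follows from Lemma 5 and $\mu_0\circ\Gamma=\mu_0$. By (4), (6) and part 1,
$$\begin{aligned}(id\otimes L_{\lambda_0})\circ\omega&=(id\otimes\mu_0\otimes id)\circ(\Delta\otimes id)\circ\omega\\&=\eta\otimes\lambda_0=(id\otimes(\lambda_0\circ\epsilon))\circ\omega .\end{aligned}$$
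This proves the second identity. In particular $V\circ\lambda_0=\lambda_0$.

Finally, part 1 gives $(id\otimes\mu_0)\circ D=\eta$, that is, $(id\otimes(\mu_0\circ V))\circ\omega=v^{-1}$. Applying $\mu_0$ yields $\mu_0\circ V\circ\lambda_0=\gamma$, which is the third identity. ∎

**5.4 The relations of $\overline{\mathcal H}$:**

**Proposition 7.** *Let $\zeta$ be a scalar with $\zeta^2\gamma=1$. Then*
$$\tau=V^{-1},\qquad\sigma=\omega,\qquad\mu=\zeta\mu_0,\qquad\lambda=\zeta\lambda_0$$
*satisfy all relations of $\overline{\mathcal H}$. Relation (n) is equivalent to $\zeta=1$.*

*Proof:* By Lemma 5, $A$ is a Hopf algebra with invertible antipode, and (r3) holds. Lemma 6 gives (i), and (d) is the definition of $\lambda_0$. Relation (r4) follows from $\epsilon\circ v=1$, and (r5) from associativity.

The right side of (r6) is $(id\otimes\Gamma)\circ\omega^{-1}$, which equals $\omega$ by Lemma 2(3). Relation (r7) follows from (4) and (6). Propositions 5 and 6 give (r8) and (r9).

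Lastly, $\mu\circ\tau\circ\eta=\zeta\gamma=\zeta^{-1}$. ∎

**5.5 Independence of the axioms:** We prove Theorem 2(4). Let $A$ be the bialgebra of complex functions on $\mathbb Z/3$, and write $v=(v_0,v_1,v_2)$. Axiom (M4) says that the matrix $(v_{x+y})$ is invertible, that is,
$$\delta=v_0^3+v_1^3+v_2^3-3v_0v_1v_2\neq0 .$$
Each of the following choices violates exactly one axiom.

- Let $v=(1,0,0)$, so that (M1) fails. Both sides of (M2) are the characteristic function of $(0,0,0)$. Axiom (M3) is clear, and $\delta=1$.
- Let $v=(1,a,a^4)$, with $a$ a primitive fifth root of unity. Then (M1) and (M3) hold, and $\delta=a^3+a^2-2\ne0$. At $(1,1,1)$ axiom (M2) reads $a^3=a^{12}$, which is false.
- Let $v_x=b^{x^2+x}$, with $b$ a primitive cube root of unity, so that $v=(1,b^2,1)$. Then (M1) and (M2) hold, and $\delta=3-3b^2\neq0$. Axiom (M3) fails at $x=1$.
- Let $v=(1,1,1)$. Then (M1)–(M3) hold and $\delta=0$. ∎

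## 6. From $\mathcal{M}et$ through $\mathcal{A}lg$ to $\mathcal{C}ob$

**6.1 The generating object of $\mathcal{A}lg$:**

**Lemma 7.** *In $\mathcal{A}lg$ the pair $(A,v)$ is a metric bialgebra. The scalar $\zeta=\mu\circ v$ satisfies $\mu=\zeta\mu_0$ and $\zeta^2\gamma=1$.*

*Proof:* Axiom (M1) is part of (K1). By (4), (K2) is the second equation in (6), so Lemma 1 gives (M2).

By (K1) and (2), $\Gamma$ commutes with $V$. The antipode axiom and Lemma 2(3) then give
$$\eta=m\circ(id\otimes\Gamma)\circ\Delta\circ v^{-1}=v^{-2}\,(m\circ\omega).$$
Hence $m\circ D=v^2\,(m\circ\omega)=v^4$, which is (M3).

Kerler notes in [Ke, §4.5] that $\omega$ has a side-inverse. We check both equations. By (K5), $\mathsf S$ is an automorphism, and $q=\mu\circ m\circ(id\otimes\mathsf S^{-1})$ satisfies $(id\otimes q)\circ(\omega\otimes id)=id$. Consequently $f=(q\otimes id)\circ(id\otimes\omega)$ satisfies $(id\otimes f)\circ\omega=\omega$.

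From $\Gamma\circ v=v$ and (2) we have $\omega=c\circ(\Gamma\otimes\Gamma)\circ\omega$. Substituting this on both sides and cancelling automorphisms gives
$$((f\circ\Gamma)\otimes id)\circ\omega=(\Gamma\otimes id)\circ\omega .$$
So $f=id$ by (K4). Thus $\omega$, and with it $D$, is non-degenerate. This is (M4).

By (K3) and Lemma 6(2) we have $\mu=\zeta\mu_0$. Therefore $\zeta^2\gamma=(\mu\circ v)(\mu\circ v^{-1})=1$. ∎

**6.2 Proof of Theorems 1 and 2:** Proposition 7 and Lemma 7 define braided tensor functors $\mathfrak F_1$ and $\mathfrak F_2$ in the sequence
$$\overline{\mathcal H}\ \xrightarrow{\ \mathfrak F_1\ }\ \mathcal{M}et[\zeta]\ \xrightarrow{\ \mathfrak F_2\ }\ \mathcal{A}lg\ \xrightarrow{\ \mathfrak G\ }\ \mathcal{C}ob .$$
All three functors are bijective on objects.

The composite $\mathfrak F_2\circ\mathfrak F_1$ preserves the bialgebra structure, and hence the antipode. It preserves $\mu$ by Lemma 7. It sends $\tau,\sigma,\lambda$ to $V^{-1}$, $\omega$, $(\mu\otimes id)\circ\omega$. Thus
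$$\mathfrak G\circ\mathfrak F_2\circ\mathfrak F_1=\Phi,$$
which is an isomorphism by Theorem 4(2).

The image of $\mathfrak F_2$ contains the bialgebra structure, $v^{\pm1}$, $\Gamma^{\pm1}$ and $\mu$. So $\mathfrak F_2$ is surjective.

The image of $\mathfrak F_1$ contains the bialgebra structure, as well as
$$v^{\pm1}=\mathfrak F_1(\tau^{\mp1}\circ\eta),\qquad\zeta=\mathfrak F_1(\mu\circ\tau^{-1}\circ\eta).$$
The copairing $\Delta\circ\tau^{-1}\circ\eta$ has a side-inverse in $\overline{\mathcal H}$, because the isomorphism $\Phi$ sends it to the non-degenerate copairing $\mathfrak G(D)$. By uniqueness of side-inverses, $\mathfrak F_1$ sends this side-inverse to $p$. So $\mathfrak F_1$ is surjective too.

Since $\Phi$ is faithful, $\mathfrak F_1$ is faithful, and hence an isomorphism. Then $\mathfrak G\circ\mathfrak F_2$ is an isomorphism, so $\mathfrak F_2$ is faithful and is also an isomorphism. It follows that $\mathfrak G$ is an isomorphism. This proves Theorem 1 and Theorem 2(1).

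By Proposition 7, $\mathfrak F_1$ turns (n) into the relation $\zeta=1$. The quotient of $\mathcal{M}et[\zeta]$ by this relation is $\mathcal{M}et/(\gamma=1)$. Theorem 2(2) therefore follows from Theorem 4(3).

For Theorem 2(3), recall that $\gamma$ is already invertible in $\mathcal{M}et$, by Lemma 6(3). In a braided tensor category scalars can be pulled out of all composites and tensor products. Since $\zeta^2=\gamma^{-1}$, every morphism of $\mathcal{M}et[\zeta]$ has the form $\zeta^ef$ with $e\in\{0,1\}$.

To prove uniqueness, consider the category with the objects of $\mathcal{M}et$ whose morphisms are pairs $(f,e)$, with $f$ in $\mathcal{M}et$ and $e\in\{0,1\}$. Define
$$(f,e)\circ(g,e')=\big(\gamma^{-ee'}\,(f\circ g),\ e+e'\bmod2\big),$$
and define $\otimes$ by the same rule. This is a braided tensor category containing $\mathcal{M}et$, in which $(id_{\mathbf 1},1)$ has square $\gamma^{-1}$. It therefore receives a functor from $\mathcal{M}et[\zeta]$ that sends $\zeta^ef$ to $(f,e)$. Hence $e$ and $f$ are determined by $\zeta^ef$.

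Theorem 2(4) was proved in 5.5. ∎

**6.3 Mapping class groups and field theories:** In [Ke, §6] Kerler assigns to the Heegaard generators of $\mathcal{C}ob$ preimages in $\mathcal{A}lg$, and asks whether this assignment $\mathcal W$ extends to a functor. Let $\Gamma^*_{g,1}=Aut(\Sigma_g)$ be the central extension of the mapping class group of $\Sigma_g$, as in [Ke, §2.3].

**Corollary 8.** *The assignment $\mathcal W$ extends to a functor $\mathcal{C}ob\to\mathcal{A}lg$ inverse to $\mathfrak G$. For every $g$, the functor $\mathfrak G$ restricts to an isomorphism*
$$Aut_{\mathcal{A}lg}(A^{\otimes g})\cong\Gamma^*_{g,1}.$$

*Proof:* Since $\mathfrak G\circ\mathcal W$ is the identity on the generators, the inverse functor provided by Theorem 1 extends $\mathcal W$. An isomorphism of categories identifies automorphism groups. ∎

So in parts (1) and (2) of [Oh, Problem 8.16] the set of further relations can be taken to be empty.

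**Corollary 9.** *Let $\mathcal C$ be a braided tensor category. Braided tensor functors $\mathcal{C}ob\to\mathcal C$ correspond bijectively to metric bialgebras in $\mathcal C$ with a chosen square root of $\gamma^{-1}$. Braided tensor functors $\mathcal{C}ob_0\to\mathcal C$ correspond bijectively to metric bialgebras in $\mathcal C$ with $\gamma=1$.*

*Proof:* This is Theorem 2(1) and (2), combined with the universal property of $\mathcal{M}et$. ∎
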